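\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tPhi}{\widetilde{\Phi}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\d}{\,\mathrm{d}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defin}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{lemma}[teo]{Lemma}

\begin{document}

\title[Wave equation on moving domains via a first-order system]
{The wave equation on moving domains as a first-order system: a short proof of regularity and energy balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lazzaroni, Molinarolo, Riva and Solombrino on existence, uniqueness, $H^2$ regularity and energy balance for the wave equation in a domain moving at subsonic speed. For a suitable pair of unknowns, the equation becomes a first-order system on a fixed domain whose spatial operator is skew-symmetric and independent of time. The motion enters only through a positive definite matrix in front of the time derivative. One elementary inequality then yields uniqueness, existence and time regularity.
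\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This note concerns the wave equation with Dirichlet conditions in a domain $\Omega_t=\Phi(t,\Omega_0)$ that moves more slowly than the waves. The problem arises in the dynamic debonding of thin films, where one needs to know how much energy is spent at the moving boundary. Lazzaroni, Molinarolo, Riva and Solombrino \cite[Theorem~4.4]{LMRS} proved that, if $\Phi$ is of class $C^{2,1}$ and $\Omega_0$ is convex or of class $C^2$, then compatible data produce a unique weak solution, which has square integrable second derivatives and satisfies an exact energy balance. Their definition of the dynamic energy release rate rests on this result. Our aim is to prove it, under the same hypotheses, in a simpler way.

The usual approach is to pull the equation back to $\Omega_0$, see \cite{CoopBard,DaPraZol,Siko} and, for growing cracks, \cite{CapLucTas,DMLuc}. (Expanding domains can also be treated by penalization or time discretization, which give existence of weak solutions; see \cite{BonLeMol} and its references.) One obtains an equation of the form
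\[
\ddot v-\div(B\nabla v)+a\cdot\nabla v-2b\cdot\nabla\dot v=g,
\]
in which the elliptic part and the mixed term are both unbounded and both depend on time. It is then solved by the theory of nonautonomous semigroups or, as in \cite{LMRS}, by Galerkin approximation. The latter proof also requires a list of Jacobian identities, a comparison of three notions of solution, and a separate uniqueness theorem taken from \cite{DMLuc}.

We never write this equation. Our unknown $Z$ consists of the displacement and of the time primitive of the flux through surfaces carried by $\Phi$. In Section~\ref{sec:fixed} we show that the weak solutions defined in Section~\ref{sec:setting} correspond exactly to the strong solutions of
\[
M(t)\dot Z=\begin{pmatrix}0&\div\\ \nabla&0\end{pmatrix}Z+G,\qquad Z(0)=0,
\]
where $M$ is a symmetric matrix field, positive definite because the motion is subsonic. The unbounded operator is now skew-symmetric and does not depend on time, so differentiating in time creates only bounded terms. In Section~\ref{sec:system} a single inequality, applied to $Z$, $\dot Z$ and $\ddot Z$, gives uniqueness, existence and time regularity, respectively. In Section~\ref{sec:main} we deduce the main result, Theorem~\ref{teo:main}, obtaining the energy balance from the divergence theorem on each $\Omega_t$. As a byproduct, uniqueness holds for $\Phi$ of class $C^{1,1}$, whereas $C^{2,1}$ is assumed for it in \cite{LMRS}.

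Several of the ideas come from elsewhere. That a change of coordinates alters only the material coefficients of a first-order wave system is familiar for Maxwell's equations \cite{WardPen}. Systems with a fixed skew or dissipative operator and a time-dependent positive coefficient are studied by Schnaubelt and Weiss \cite{SchWei}, by Picard, Trostorff, Waurick and Wehowski \cite{PTWW}, and by Kurula \cite{Kur}; in \cite{SchWei,Kur} they model objects moving inside a fixed region. Theorem~\ref{teo:system} is a simple result of that type, which we prove directly by the classical Yosida approximation \cite[Chapter~7]{Brezis}. Integrating in time to obtain uniqueness goes back to Ladyzhenskaya \cite{Lady}. Our contribution is the reduction of the problem of \cite{LMRS} to such a system. Apart from standard facts on Sobolev and Hilbert spaces, the only result used without proof is $H^2$ regularity for the stationary Dirichlet problem \cite{Grisvard}, which \cite{LMRS} quotes as well.

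\subsection*{Notation}
A dot denotes the partial derivative in time, while $\nabla$, $\div$ and the Jacobian matrix $D$ act on the space variables. Pairs in $\R\times\R^N$ are regarded as column vectors. We write $u\in L^r(0,T;X_t)$ if $u(t)\in X_t$ for a.e.\ $t$ and $t\mapsto\|u(t)\|_{X_t}$ belongs to $L^r(0,T)$. Statements of \cite{LMRS} are numbered as in the arXiv version.

\section{Weak solutions on moving domains}\label{sec:setting}

Let $\Omega_t\subseteq\R^N$, $t\in[0,T]$, be nonempty bounded open sets with Lipschitz boundary, and put
\[
\mc O:=\bigcup_{t\in(0,T)}\{t\}\times\Omega_t,\qquad Q:=(0,T)\times\Omega_0 .
\]
Throughout the paper we are given maps $\Phi\colon\overline Q\to\R^N$ and $\Psi\colon\overline{\mc O}\to\overline\Omega_0$ such that $\Phi(0,\cdot)$ is the identity, $\Phi(t,\Omega_0)=\Omega_t$, and $\Psi(t,\cdot)$ is the inverse of $\Phi(t,\cdot)$. We always assume that
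\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} $\Phi$ and $\Psi$ are of class $C^{1,1}$;
\item\label{H2} $|\dot\Phi|<1$ on $\overline Q$.
\end{enumerate}
For higher regularity we shall strengthen \ref{H1} to
\begin{enumerate}[label=\textup{(H1$'$)}]
\item\label{H1'} $\Phi$ and $\Psi$ are of class $C^{2,1}$.
\end{enumerate}
The map $\tPhi(t,y):=(t,\Phi(t,y))$ is a $C^{1,1}$ diffeomorphism of $\overline Q$ onto $\overline{\mc O}$, so composition with it preserves $H^1$, $H^2$ and the Dirichlet condition. The determinant $J:=\det D\Phi$ never vanishes and equals $1$ at $t=0$, hence it is positive on $\overline Q$.

We study the problem
\begin{equation}\label{eq:u}
\ddot u-\Delta u=f\ \text{ in }\mc O,\qquad u(t)=0\ \text{ on }\partial\Omega_t,\qquad u(0)=u_0,\quad\dot u(0)=u_1,
\end{equation}
with data
\begin{equation}\label{eq:data}
f\in L^2(\mc O),\qquad u_0\in H^1_0(\Omega_0),\qquad u_1\in L^2(\Omega_0).
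\end{equation}
Let $\mc V$ be the space of all $u\in L^2(0,T;H^1_0(\Omega_t))$ with $\dot u\in L^2(\mc O)$, extended by zero outside $\mc O$. The notion of solution is that of \cite[Definition~1.2]{LMRS}.

\begin{defin}\label{def:weak}
A function $u$ is a weak solution of \eqref{eq:u} if
\begin{enumerate}[label=\textup{(\roman*)}]
\item $u\in\mc V$;
\item $u\in C^0([0,T];L^2(\Omega_0))$ with $u(0)=u_0$, and $\dot u\in C^0([0,\delta];H^{-1}(\Omega'))$ with $\dot u(0)=u_1$ whenever $\delta>0$ and $\Omega'$ is an open set contained in $\Omega_t$ for all $t\in[0,\delta]$;
\item for every $\eta\in\mc V$ with $\eta(0)=\eta(T)=0$,
\[
\int_{\mc O}(-\dot u\,\dot\eta+\nabla u\cdot\nabla\eta)\d x\d t=\int_{\mc O}f\eta\d x\d t .
\]
\end{enumerate}
\end{defin}

\section{Reformulation as a first-order system on a fixed domain}\label{sec:fixed}

Given $u\in\mc V$, we define on $Q$ the functions
\[
v:=u\circ\tPhi,\qquad p:=\dot u\circ\tPhi,\qquad q:=(\nabla u)\circ\tPhi,\qquad g:=J\,(f\circ\tPhi).
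\]
The map $u\mapsto v$ is a bijection of $\mc V$ onto $L^2(0,T;H^1_0(\Omega_0))\cap H^1(0,T;L^2(\Omega_0))$, and the chain rule gives
\begin{equation}\label{eq:chain}
\dot v=p+\dot\Phi\cdot q,\qquad \nabla v=D\Phi^Tq .
\end{equation}
We also introduce the momentum density and the flux
\begin{equation}\label{eq:flux}
\pi:=Jp,\qquad \sigma:=J\,D\Phi^{-1}(q+p\,\dot\Phi),
\end{equation}
where $D\Phi^{-1}$ is the inverse of the matrix $D\Phi$. The key observation is that these four quantities are linked by a symmetric positive matrix. Set
\[
L:=\begin{pmatrix}J&0\\0&D\Phi^T\end{pmatrix},\qquad
S:=\begin{pmatrix}1&\dot\Phi^T\\ \dot\Phi&I\end{pmatrix},\qquad
M:=J^{-1}LS^{-1}L^T .
\]

\begin{lemma}\label{lemma:M}
The matrix field $M$ is symmetric and uniformly positive definite on $\overline Q$. It is Lipschitz, and of class $C^{1,1}$ under \ref{H1'}. For every $u\in\mc V$,
\begin{equation}\label{eq:law}
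M(\dot v,\sigma)=(\pi,\nabla v).
\end{equation}
\end{lemma}

\begin{proof}
The eigenvalues of $S$ are at least $1-|\dot\Phi|$. By \ref{H2} and compactness, $S$ is uniformly positive definite, and hence so is $M$. The regularity of $M$ is that of $(\dot\Phi,D\Phi)$. Finally, \eqref{eq:chain} and \eqref{eq:flux} say that $(\dot v,\sigma)=JL^{-T}S(p,q)$ and $(\pi,\nabla v)=L(p,q)$.
\end{proof}

On the Hilbert space $\X:=L^2(\Omega_0;\R\times\R^N)$ consider the closed operator
\[
\A(w,\Sigma):=(\div\Sigma,\nabla w),\qquad
D(\A):=\{(w,\Sigma)\in\X:\ w\in H^1_0(\Omega_0),\ \div\Sigma\in L^2(\Omega_0)\},
\]
whose domain is endowed with the graph norm. By a \emph{solution} of
\begin{equation}\label{eq:Z}
M\dot Z=\A Z+G,\qquad Z(0)=0,
\end{equation}
we mean a function $Z\in H^1(0,T;\X)\cap L^2(0,T;D(\A))$ that vanishes at $t=0$ and satisfies the equation for a.e.\ $t$.

\begin{teo}\label{teo:equiv}
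Assume \eqref{eq:data} and let
\begin{equation}\label{eq:G}
G(t):=\Big(u_1+\int_0^tg\d s,\ \nabla u_0\Big).
\end{equation}
Then the formula $Z(t)=\big(v(t)-u_0,\int_0^t\sigma\d s\big)$ defines a bijection between the weak solutions $u$ of \eqref{eq:u} and the solutions $Z$ of \eqref{eq:Z}.
\end{teo}

\begin{proof}
We first claim that $u\in\mc V$ is a weak solution if and only if
\begin{equation}\label{eq:momentum}
v(0)=u_0\qquad\text{and}\qquad \pi(t)=\div\int_0^t\sigma\d s+u_1+\int_0^tg\d s\quad\text{for a.e.\ }t.
\end{equation}
Let $\eta\in\mc V$ and $\xi:=\eta\circ\tPhi$. Applying \eqref{eq:chain} to $\eta$ we find
\[
J\,(-\dot u\,\dot\eta+\nabla u\cdot\nabla\eta)\circ\tPhi
=-Jp\,\dot\xi+J(q+p\,\dot\Phi)\cdot D\Phi^{-T}\nabla\xi
=-\pi\dot\xi+\sigma\cdot\nabla\xi .
\]
Thus (iii) is the weak form of the equation
\[
\dot\pi=\div\sigma+g\qquad\text{in }L^2(0,T;H^{-1}(\Omega_0)).
\]
Suppose that it holds, so that $\pi\in C^0([0,T];H^{-1}(\Omega_0))$. The continuity requirements in (ii) are then automatic, because $v\in C^0([0,T];L^2(\Omega_0))$ and $\ddot u=\Delta u+f\in L^2(0,\delta;H^{-1}(\Omega'))$. Moreover $u(0)=v(0)$. For $\varphi\in C_c^\infty(\Omega')$ and a.e.\ $t\in(0,\delta)$ we have
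\[
\int_{\Omega'}\dot u(t)\,\varphi\d x=\int_{\Omega_0}\pi(t)\,\varphi(\Phi(t,y))\d y,
\]
and $\varphi(\Phi(t,\cdot))\to\varphi$ in $H^1_0(\Omega_0)$ as $t\to0$. Hence $\dot u(0)=\pi(0)$ in $\Omega'$. Every $\Omega'\Subset\Omega_0$ is admissible in (ii) for small $\delta$, so (ii) amounts to $v(0)=u_0$ and $\pi(0)=u_1$. The claim follows by integrating in time.

Now let $u$ be a weak solution and define $Z$ as in the statement. By \eqref{eq:momentum} we have $Z(0)=0$, $Z\in L^2(0,T;D(\A))$ and $\A Z+G=(\pi,\nabla v)$. By \eqref{eq:law} the last pair equals $M\dot Z$.

Conversely, let $Z=(w,\Sigma)$ solve \eqref{eq:Z}, and let $u\in\mc V$ correspond to $v:=u_0+w$. Subtracting \eqref{eq:law} from \eqref{eq:Z} gives
\[
M(0,\dot\Sigma-\sigma)=\Big(\div\Sigma+u_1+\int_0^tg\d s-\pi,\ 0\Big).
\]
The right-hand side is pointwise orthogonal to $(0,\dot\Sigma-\sigma)$. Since $M$ is positive definite, $\dot\Sigma=\sigma$. Then both sides vanish, and \eqref{eq:momentum} holds.
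\end{proof}

\section{Nonautonomous first-order systems}\label{sec:system}

In this section $M$ is any symmetric, uniformly positive definite matrix field on $\overline Q$, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ refer to $\X$. Integration by parts gives
\begin{equation}\label{eq:skew}
\langle\A z,z\rangle=0\qquad\text{for all }z\in D(\A).
\end{equation}
We recall the Yosida approximation of $\A$.

\begin{lemma}\label{lemma:yosida}
For $\eps>0$ the map $I-\eps\A\colon D(\A)\to\X$ has an inverse $R_\eps$. The operator $\A_\eps:=\A R_\eps=(R_\eps-I)/\eps$ is bounded on $\X$, and
\[
\langle\A_\eps z,z\rangle\le0\quad\text{for }z\in\X,\qquad\qquad \|\A_\eps z\|\le\|\A z\|\quad\text{for }z\in D(\A).
\]
\end{lemma}

\begin{proof}
Given $(a,b)\in\X$, let $w\in H^1_0(\Omega_0)$ solve $w-\eps^2\Delta w=a+\eps\div b$ (Lax--Milgram), and put $\Sigma:=b+\eps\nabla w$. Then $\eps\div\Sigma=w-a\in L^2(\Omega_0)$ and $(I-\eps\A)(w,\Sigma)=(a,b)$. By \eqref{eq:skew} we have $\|z\|\le\|(I-\eps\A)z\|$, so $R_\eps$ exists and is a contraction. This gives the first inequality, and also the second, since $\A_\eps=R_\eps\A$ on $D(\A)$.
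\end{proof}

\begin{teo}\label{teo:system}
Let $k\in\{1,2\}$, let $M$ be of class $C^{k-1,1}$, and let $G\in H^k(0,T;\X)$. If $k=2$, assume also that $Z_1:=M(0)^{-1}G(0)$ belongs to $D(\A)$. Then \eqref{eq:Z} has a unique solution, and
\[
Z\in W^{k,\infty}(0,T;\X)\cap W^{k-1,\infty}(0,T;D(\A)).
\]
\end{teo}

\begin{proof}
If $Y\in H^1(0,T;\X)$ satisfies $M\dot Y=\mc BY+F$, where $\mc B$ is $\A$ or $\A_\eps$, then $\langle\mc BY,Y\rangle\le0$ and therefore
\begin{equation}\label{eq:basic}
\frac{\mathrm d}{\mathrm dt}\langle MY,Y\rangle\le\langle\dot MY,Y\rangle+2\langle F,Y\rangle\le C\langle MY,Y\rangle+\|F\|^2,
\end{equation}
with $C$ depending only on $M$. Uniqueness follows from Gr\"onwall's lemma, taking for $Y$ the difference of two solutions and $F=0$.

For existence, let $Z_\eps$ solve the linear ordinary differential equation in $\X$
\[
M\dot Z_\eps=\A_\eps Z_\eps+G,\qquad Z_\eps(0)=0 .
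\]
The equation shows that $Z_\eps\in H^{k+1}(0,T;\X)$ and $\dot Z_\eps(0)=M(0)^{-1}G(0)$. Differentiating it, we get
\begin{align}
M\ddot Z_\eps&=\A_\eps\dot Z_\eps+\big(\dot G-\dot M\dot Z_\eps\big),\label{eq:d1}\\
M\dddot Z_\eps&=\A_\eps\ddot Z_\eps+\big(\ddot G-\ddot M\dot Z_\eps-2\dot M\ddot Z_\eps\big)\qquad\text{if }k=2.\label{eq:d2}
\end{align}
By \eqref{eq:d1}, \eqref{eq:basic} and Gr\"onwall's lemma, $\dot Z_\eps$ is bounded in $L^\infty(0,T;\X)$ uniformly in $\eps$. If $k=2$, then \eqref{eq:d1} at $t=0$ bounds $\ddot Z_\eps(0)$, because $\|\A_\eps Z_1\|\le\|\A Z_1\|$. The same argument applied to \eqref{eq:d2} then bounds $\ddot Z_\eps$ in $L^\infty(0,T;\X)$.

Along a sequence $\eps\to0$ we thus have $Z_\eps\wto Z$ in $H^k(0,T;\X)$, with $Z\in W^{k,\infty}(0,T;\X)$ and $Z(0)=0$. Consequently, weakly in $L^2(0,T;\X)$,
\[
\A R_\eps Z_\eps=M\dot Z_\eps-G\wto M\dot Z-G,\qquad R_\eps Z_\eps=Z_\eps+\eps\,\A R_\eps Z_\eps\wto Z .
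\]
The graph of $\A$ in $L^2(0,T;\X)^2$ is a closed subspace, hence weakly closed. So $Z\in L^2(0,T;D(\A))$ and $\A Z=M\dot Z-G$, and this function belongs to $W^{k-1,\infty}(0,T;\X)$.
\end{proof}

\section{Existence, regularity and energy balance}\label{sec:main}

We return to problem \eqref{eq:u}. The following classical result is \cite[Theorems~2.2.2.3 and~3.2.1.2]{Grisvard}.

\begin{lemma}\label{lemma:elliptic}
Let $\Omega_0$ be convex or of class $C^2$, and let $B$ be a Lipschitz, symmetric, uniformly positive definite matrix field on $\overline\Omega_0$. Then $z\mapsto\div(B\nabla z)$ is an isomorphism of $H^2(\Omega_0)\cap H^1_0(\Omega_0)$ onto $L^2(\Omega_0)$.
\end{lemma}

Denote by $\nu$ the outer unit normal to $\Omega_t$. The velocity field of the motion and the normal velocity of the boundary are
\[
V(t,x):=\dot\Phi(t,\Psi(t,x)),\qquad \omega:=V\cdot\nu .
\]

\begin{teo}\label{teo:main}
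Under \ref{H1}, \ref{H2} and \eqref{eq:data}, problem \eqref{eq:u} has a unique weak solution $u$. Assume in addition that \ref{H1'} holds, that $\Omega_0$ is convex or of class $C^2$, and that
\begin{equation}\label{eq:regdata}
f\in H^1(\mc O),\qquad u_0\in H^2(\Omega_0)\cap H^1_0(\Omega_0),\qquad u_1+\dot\Phi(0,\cdot)\cdot\nabla u_0\in H^1_0(\Omega_0).
\end{equation}
Then
\begin{equation}\label{eq:reg}
u\in L^\infty(0,T;H^2(\Omega_t)\cap H^1_0(\Omega_t)),\quad
\dot u\in L^\infty(0,T;H^1(\Omega_t)),\quad
\ddot u\in L^\infty(0,T;L^2(\Omega_t)),
\end{equation}
and for every $t\in[0,T]$
\begin{equation}\label{eq:balance}
\begin{aligned}
&\frac12\|\dot u(t)\|^2_{L^2(\Omega_t)}+\frac12\|\nabla u(t)\|^2_{L^2(\Omega_t)}
+\int_0^t\!\int_{\partial\Omega_s}\frac\omega2\,(1-\omega^2)\Big(\frac{\partial u}{\partial\nu}\Big)^2\d\mc H^{N-1}\d s\\
&\qquad=\frac12\|u_1\|^2_{L^2(\Omega_0)}+\frac12\|\nabla u_0\|^2_{L^2(\Omega_0)}+\int_0^t\langle f(s),\dot u(s)\rangle_{L^2(\Omega_s)}\d s .
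\end{aligned}
\end{equation}
\end{teo}

\begin{rem}
By \eqref{eq:reg}, the functions $p$ and $q$ belong to $H^1(Q)$, so they are continuous in time with values in $L^2(\Omega_0)$. This defines $\dot u(t)$ and $\nabla u(t)$ for every $t$ in \eqref{eq:balance}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
The function $G$ in \eqref{eq:G} belongs to $H^1(0,T;\X)$. Existence and uniqueness therefore follow from Lemma~\ref{lemma:M}, Theorem~\ref{teo:equiv}, and Theorem~\ref{teo:system} with $k=1$. From now on the additional hypotheses are in force.

\smallskip
\emph{Regularity.} Now $g\in H^1(Q)$, so $G\in H^2(0,T;\X)$. Since $M(0)=S(0)^{-1}$,
\[
Z_1=S(0)(u_1,\nabla u_0)=\big(u_1+\dot\Phi(0)\cdot\nabla u_0,\ \nabla u_0+u_1\dot\Phi(0)\big).
\]
By \eqref{eq:regdata} the first component lies in $H^1_0(\Omega_0)$. It follows that $u_1\in H^1(\Omega_0)$, so the second component is of class $H^1$. Thus $Z_1\in D(\A)$, and Theorem~\ref{teo:system} applies with $k=2$. As $\dot Z=(\dot v,\sigma)$, it gives
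\begin{equation}\label{eq:timereg}
\dot v\in L^\infty(0,T;H^1_0(\Omega_0)),\qquad \ddot v,\ \div\sigma\in L^\infty(0,T;L^2(\Omega_0)).
\end{equation}
Eliminating $p$ and $q$ from \eqref{eq:chain} and \eqref{eq:flux}, we obtain $\sigma=B\nabla v+\dot v\beta$, where
\[
B:=J\,D\Phi^{-1}(I-\dot\Phi\otimes\dot\Phi)D\Phi^{-T},\qquad \beta:=J\,D\Phi^{-1}\dot\Phi .
\]
Both fields are of class $C^{1,1}$, and $B$ is symmetric and uniformly positive definite by \ref{H2}. By \eqref{eq:timereg},
\[
\div(B\nabla v)=\div\sigma-\div(\dot v\beta)\in L^\infty(0,T;L^2(\Omega_0)).
\]
The isomorphisms $\div(B(t)\nabla\,\cdot\,)$ of Lemma~\ref{lemma:elliptic} depend continuously on $t\in[0,T]$ in operator norm. Their inverses are then continuous in $t$ too, hence uniformly bounded. Since the Dirichlet problem has only one solution in $H^1_0(\Omega_0)$, we conclude that $v\in L^\infty(0,T;H^2(\Omega_0))$. All space-time derivatives of $v$ up to order two now lie in $L^\infty(0,T;L^2(\Omega_0))$, and the chain rule applied to $u=v\circ\tPhi^{-1}$ gives \eqref{eq:reg}.

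\smallskip
\emph{Energy balance.} The density $e:=\frac12(\dot u^2+|\nabla u|^2)$ belongs to $W^{1,1}(\mc O)$. Since $\ddot u-\Delta u=f$ a.e., it satisfies $\dot e=f\dot u+\div(\dot u\nabla u)$. The energy
\[
E(t):=\int_{\Omega_t}e\d x=\int_{\Omega_0}J\,(e\circ\tPhi)\d y
\]
is absolutely continuous. Its initial value is $\frac12\|u_1\|^2_{L^2(\Omega_0)}+\frac12\|\nabla u_0\|^2_{L^2(\Omega_0)}$, because at $t=0$ we have $(p,q)=(\pi,\nabla v)=M(0)\dot Z(0)=G(0)=(u_1,\nabla u_0)$. Euler's formula $\dot J=J\,(\div V)\circ\tPhi$ and the divergence theorem in $\Omega_t$ give, for a.e.\ $t$,
\begin{equation}\label{eq:Edot}
\dot E(t)=\int_{\Omega_t}\big(\dot e+\div(eV)\big)\d x
=\int_{\Omega_t}f\dot u\d x+\int_{\partial\Omega_t}\Big(\dot u\,\frac{\partial u}{\partial\nu}+e\,\omega\Big)\d\mc H^{N-1}.
\end{equation}

It remains to compute the traces. As $u(t)\in H^2(\Omega_t)\cap H^1_0(\Omega_t)$, its gradient is normal to $\partial\Omega_t$. Indeed, for $\varphi\in C_c^\infty(\R^N)$,
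\[
\int_{\partial\Omega_t}\varphi\,(\nu_i\partial_ju-\nu_j\partial_iu)\d\mc H^{N-1}
=\int_{\Omega_t}(\partial_i\varphi\,\partial_ju-\partial_j\varphi\,\partial_iu)\d x=0,
\]
where the last equality holds for $u(t)\in C_c^\infty(\Omega_t)$ and extends to $H^1_0(\Omega_t)$ by density. Furthermore, $\dot u+V\cdot\nabla u=\dot v\circ\tPhi^{-1}$ has zero trace by \eqref{eq:timereg}. Hence, on $\partial\Omega_t$,
\[
\nabla u=\frac{\partial u}{\partial\nu}\,\nu,\qquad \dot u=-\omega\,\frac{\partial u}{\partial\nu},
\]
and the boundary integrand in \eqref{eq:Edot} equals
\[
\Big(-\omega+\frac\omega2(1+\omega^2)\Big)\Big(\frac{\partial u}{\partial\nu}\Big)^2=-\frac\omega2\,(1-\omega^2)\Big(\frac{\partial u}{\partial\nu}\Big)^2 .
\]
Integrating \eqref{eq:Edot} over $(0,t)$ we obtain \eqref{eq:balance}.
\end{proof}

\end{document}
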